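\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Short proofs for $P$-integers]{Short proofs of two theorems on $P$-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For an integer $k>1$, let $\varphi(k)$ be the number of reduced residue classes modulo $k$, and $\omega(k)$ the number of primes dividing $k$. Take the $\varphi(k)$ smallest primes that do not divide $k$. If each reduced class modulo $k$ contains one of them, then $k$ is called a $P$-integer. Pomerance \cite{p} showed in 1980 that only finitely many such $k$ exist, and he predicted the largest one.

\vskip 2mm

\noindent
{\bf Conjecture of Pomerance.} No $P$-integer exceeds $30$.

\vskip 2mm

\noindent
Hajdu and Saradha \cite{hs} verified that the $P$-integers below $5.5\cdot 10^5$ are $2,4,6,12,18,30$. Hajdu, Saradha and Tijdeman \cite{hst} then proved that

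\begin{itemize}
\item {\it every $P$-integer is less than $10^{3500}$;}
\item {\it there is no $P$-integer $k$ with $30<k\leq 10^{11}$;}
\item {\it the Riemann Hypothesis implies the conjecture.}
\end{itemize}

\noindent
They compare the numbers of primes whose residues lie below and above $k/2$. Their argument uses an explicit error term in the prime number theorem, a machine evaluation of sums of $1500$ terms, and a search through the even integers up to $2\cdot 10^{11}$. With a better error term, Trudgian \cite{t} lowered the upper bound to $10^{1805}$. Yang and Togb\'e \cite{yt} proved the conjecture unconditionally. This note gives short proofs of the following two theorems, which contain the three results listed above.

\begin{theorem}\label{ub}
Every $P$-integer is less than $10^{3000}$.
\end{theorem}

\begin{theorem}\label{all}
The $P$-integers are exactly $2,4,6,12,18,30$.
\end{theorem}

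The main simplification is in Theorem \ref{ub}. Its proof needs only the Chinese remainder theorem and three classical inequalities, namely parts (i)--(iii) of Lemma \ref{pnt}. It involves no error term and no computer, and it can be read directly after Lemma \ref{crit1}. We return to the idea of Pomerance \cite{p}, which is to construct a reduced class whose first members are composite. The two-stage sieve that does this is familiar from lower bounds for Jacobsthal's function, see Erd\H{o}s \cite{e}. Its first stage also appears, in the same form as here, in the asymptotic work of Shatunov \cite[Lemma 6]{sh}. What we add is the choice to end the first stage at the number $z$ with $z^z=k$. Coprimality to $k$ then follows by counting, no upper bound for Jacobsthal's function is needed, and every constant can be checked by hand.

For Theorem \ref{all} we keep the comparison of the two halves from \cite{hst}, where the passage from an odd $k$ to $2k$ also occurs. We use only the surplus of primes in the first period, and we dispose of the later periods by a termwise comparison with Chebyshev's function $\theta$. This function was brought into the problem before, through partial summation; see for instance Elsholtz, Technau and Tichy \cite{ett}. The logarithmic integral disappears, and three evaluations of elementary functions replace the long search. This second proof does rely on the verification in \cite{hs} and on the sharper published estimates (iv)--(vi) of Lemma \ref{pnt}, whose proofs involve computation.

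\section{Lemmas}

The letter $p$ always denotes a prime. We write
$$
\pi(x)=\sum_{p\leq x}1,\qquad \theta(x)=\sum_{p\leq x}\log p,\qquad R(x)=x-\theta(x).
$$

\begin{lemma}\label{pnt}
The following inequalities hold.

\smallskip
\noindent
{\rm (i)} $\pi(x)>\frac{x}{\log x}$ for $x\geq 17$;

\smallskip
\noindent
{\rm (ii)} $\theta(x)<1.02x$ for $x>0$;

\smallskip
\noindent
{\rm (iii)} $\prod_{p\leq x}\left(1-\frac1p\right)<\frac{0.568}{\log x}$ for $x\geq 1000$;

\smallskip
\noindent
{\rm (iv)} $\frac{2x}{\log^3x}\leq\pi(x)-\frac{x}{\log x}-\frac{x}{\log^2x}\leq\frac{2.54x}{\log^3x}$ for $x\geq 10^5$;

\smallskip
\noindent
{\rm (v)} $0<R(x)\leq 1.95\sqrt x$ for $1423\leq x\leq 10^{19}$;

\smallskip
\noindent
{\rm (vi)} $|R(x)|<\frac{0.15x}{\log^3x}$ for $x\geq 10^{11}$.
\end{lemma}

\begin{proof}
Up to rounding, these are published results.\\
(i), (ii) Rosser and Schoenfeld \cite{rs}, formulas (3.5) and (3.32).\\
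(iii) By \cite{rs}, formula (3.26), the product is less than $\frac{e^{-\gamma}}{\log x}\bigl(1+\frac1{2\log^2x}\bigr)$ for $x>1$, where $e^{-\gamma}=0.56145\ldots$.\\
(iv) Dusart \cite{d}, Corollary 5.2.\\
(v) B\"uthe \cite{b}, Theorem 2.\\
(vi) Axler \cite{a}, Theorem 1; see also \cite{bk}.
\end{proof}

The next lemma repeats a calculation from \cite{hst}, keeping one more term.

\begin{lemma}\label{first}
For $x\geq 2\cdot 10^5$ we have
$$
2\pi\left(\frac x2\right)-\pi(x)>A(x):=\frac{0.69x}{\log^2x}+\frac{1.3x}{\log^3x}.
$$
\end{lemma}

\begin{proof}
Put $t=\log x$ and $c=\log 2$. By Lemma \ref{pnt} (iv), the left side divided by $x$ is at least
$$
\frac1{t-c}+\frac1{(t-c)^2}+\frac2{(t-c)^3}-\frac1t-\frac1{t^2}-\frac{2.54}{t^3}.
$$
Expanding in powers of $c/t$, we see that this exceeds $ct^{-2}+(c^2+2c-0.54)t^{-3}$. Here $c>0.69$ and $c^2+2c-0.54>1.3$.
\end{proof}

\section{Two ways to rule out an integer}

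The first criterion serves for Theorem \ref{ub}, and the second for Theorem \ref{all}.

\begin{lemma}\label{crit1}
Let $a,h,k$ be positive integers with $a<k$, $\gcd(a,k)=1$ and $\pi(hk)\geq\varphi(k)+\omega(k)$. If $a+jk$ is composite for $0\leq j<h$, then $k$ is not a $P$-integer.
\end{lemma}

\begin{proof}
The $\varphi(k)$ smallest primes not dividing $k$ are at most $hk$, while every prime in the class of $a$ is at least $a+hk$.
\end{proof}

\begin{lemma}\label{crit2}
Let $k\geq 5.5\cdot 10^5$ be a $P$-integer. Put $K={\rm lcm}(2,k)$ and $\mu_n=nK+K/2$. Then there is a positive integer $J$ with $e^{2J}/J<K$ such that
\begin{equation}\label{main}
A(K)<2\log K+\sum_{n=1}^{J-1}\frac{2R(\mu_n)-R(nK)-R(nK+K)}{\log\mu_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the $\varphi(k)$-th prime not dividing $k$, and define the integer $J$ by
$$
JK-K/2<X\leq JK+K/2.
$$
Some prime up to $X$ is congruent to $1$ modulo $k$, so $X>k$ and $J\geq1$. The primes $p\leq X$ with $p\nmid K$ lie in distinct reduced classes modulo $K$. Since $\varphi(K)=\varphi(k)$, they miss at most one reduced class.

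A prime dividing $K$ is the only prime in its class. Hence the odd primes up to $X$ lie in distinct odd classes modulo $K$, and $\pi(X)\leq K/2+1$. Put $x=JK-K/2$. As $X$ is a prime exceeding $x$, Lemma \ref{pnt} (iv) gives
$$
\frac K2\geq\pi(x)>\frac{x}{\log x-1}.
$$
Thus $\log x>2J$, and so $e^{2J}<JK$.

For each $n\geq0$, let $f=1$ on $(nK,\mu_n]$ and $f=-1$ on $(\mu_n,nK+K]$. The sum of $f$ over the reduced classes modulo $K$ vanishes, because $a\mapsto K-a$ permutes them. Therefore
\begin{equation}\label{sign}
\sum_{p\leq JK}f(p)\leq\sum_{p\leq X}f(p)\leq 1+\omega(K)\leq 2\log K.
\end{equation}
The first inequality holds because moving the endpoint from $X$ to $JK$ either removes terms equal to $1$ or adds terms equal to $-1$.

By Lemma \ref{first}, the primes $p\leq K$ contribute more than $A(K)$ to the left side of \eqref{sign}. For $n\geq1$ and $nK<p\leq nK+K$ we have
$$
f(p)\geq f(p)\frac{\log p}{\log\mu_n},
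$$
whichever side of $\mu_n$ the prime lies on. So these primes contribute at least
$$
\frac{2\theta(\mu_n)-\theta(nK)-\theta(nK+K)}{\log\mu_n},
$$
which is the negative of the $n$-th term of the sum in \eqref{main}. Now \eqref{main} follows from \eqref{sign}.
\end{proof}

\section{Small moduli}

\begin{theorem}\label{small}
A $P$-integer $k$ with ${\rm lcm}(2,k)<10^{11}$ is one of $2,4,6,12,18,30$.
\end{theorem}

\begin{proof}
In view of \cite{hs}, it is enough to exclude $k\geq5.5\cdot10^5$. Take $K$ and $J$ from Lemma \ref{crit2}. The function $e^{2J}/J$ is increasing, and at $J=8,9,14$ it exceeds $1.1\cdot10^6$, $7\cdot10^6$ and $10^{11}$, respectively. So for some row of the table below we have $K_0\leq K<K_1$ and $J\leq J_0$.

By Lemma \ref{pnt} (v), the $n$-th term of the sum in \eqref{main} is at most $3.9\sqrt{\mu_n}/\log\mu_n$. The function $\sqrt x/\log x$ is concave for $x>17$, and the mean of $\mu_1,\dots,\mu_{J_0-1}$ is $(J_0+1)K/2$. Hence
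$$
A(K)<B(K):=2\log K+3.9\,(J_0-1)\frac{\sqrt{(J_0+1)K/2}}{\log\left((J_0+1)K/2\right)}.
$$
For $K\geq K_0$ the quotient $A(K)/\sqrt K$ increases and $B(K)/\sqrt K$ decreases. It follows that $A(K_0)<B(K_0)$. This fails in every row:
$$
\begin{array}{c|c|c|c|c}
K_0&K_1&J_0&A(K_0)&B(K_0)\\ \hline
5.5\cdot10^5&1.1\cdot10^6&7&>2480&<2410\\
1.1\cdot10^6&7\cdot10^6&8&>4450&<3970\\
7\cdot10^6&10^{11}&13&>21700&<18600
\end{array}
$$
We have reached a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{ub}]
Let $k\geq10^{3000}$, and define the real number $z\geq1000$ by $z^z=k$. Put
$$
x=1.01\,\varphi(k)\log k,\qquad h=\lceil x/k\rceil.
$$
Since $\log k>6900$, we have $\log x<1.002\log k$. By Lemma \ref{pnt} (i),
$$
\pi(hk)\geq\pi(x)>1.007\,\varphi(k)>\varphi(k)+\omega(k),
$$
where the last step uses $\varphi(k)\geq\sqrt k$ and $\omega(k)\leq2\log k$. It remains to construct an integer $a$ as in Lemma \ref{crit1}.

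\vskip 1mm

\noindent
{\bf Step 1.} Start with the indices $j=0,1,\dots,h-1$. For each prime $p\leq z$ with $p\nmid k$ in turn, choose a class $r_p$ modulo $p$ that contains as many of the remaining indices as possible, and delete those indices. Each deletion removes a proportion of at least $1/p$. By Lemma \ref{pnt} (iii) and $\log k=z\log z$, the set $S$ of indices left at the end satisfies
\begin{align*}
|S|\leq h\prod_{p\leq z,\ p\nmid k}\left(1-\frac1p\right)
&\leq1+1.01\log k\prod_{p\leq z}\left(1-\frac1p\right)\\
&<1+0.574z<0.58z.
\end{align*}

\noindent
{\bf Step 2.} Let $y=3z\log z$. As $z\geq1000$, we have $\log y<1.44\log z$, and so $\pi(y)>2.08z$ by Lemma \ref{pnt} (i). At most $z/2$ primes are $\leq z$. Fewer than $z$ primes greater than $z$ divide $k$, because $k=z^z$. Hence more than $0.58z$ primes in $(z,y]$ do not divide $k$. Assign to each $j\in S$ one of these primes $q_j$, using none twice, and put
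$$
M=\prod_{p\leq z}p\ \prod_{j\in S}q_j.
$$
By Lemma \ref{pnt} (ii) and $\log z>6.9$,
$$
\log M<1.02z+0.58z\cdot1.44\log z<0.99z\log z.
$$
Thus $M<k^{0.99}$.

\vskip 1mm

\noindent
{\bf Step 3.} By the Chinese remainder theorem, the conditions
\begin{alignat*}{2}
a&\equiv1\pmod p&\qquad&\text{for }p\leq z,\ p\mid k,\\
a&\equiv-r_pk\pmod p&&\text{for }p\leq z,\ p\nmid k,\\
a&\equiv-jk\pmod{q_j}&&\text{for }j\in S
\end{alignat*}
define a residue class modulo $M$. Let $b$ be its member in $[M,2M)$, and consider the numbers $b+iM$ for the integers $0\leq i<z$. There are at least $z$ of them, and none is divisible by a prime factor $p\leq z$ of $k$. A prime factor $p>z$ of $k$ does not divide $M$, so it divides at most one of them. There are fewer than $z$ such factors. Therefore one of these numbers, say $a$, is coprime to $k$. Since $z+2<z^{10}\leq k^{0.01}$, it satisfies
$$
M\leq a<(z+2)M<k.
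$$

Let $0\leq j<h$. If $j$ was deleted by the prime $p$ in Step 1, then $p$ divides $a+jk$. Otherwise $q_j$ divides $a+jk$. In either case the divisor is smaller than $M\leq a$, so $a+jk$ is composite. By Lemma \ref{crit1}, $k$ is not a $P$-integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The six listed numbers are $P$-integers by inspection. Suppose that $k$ is another one. Then $K={\rm lcm}(2,k)\geq10^{11}$ by Theorem \ref{small}. Take $J$ from Lemma \ref{crit2}. From $e^J<e^{2J}/J<K$ we get $J<\log K$. By Lemma \ref{pnt} (vi), the sum in \eqref{main} is at most
$$
\sum_{n=1}^{J-1}\frac{0.6\,\mu_n}{\log^4K}<\frac{0.3J^2K}{\log^4K}<\frac{0.3K}{\log^2K}.
$$
So \eqref{main} yields $0.39K<2\log^3K$, which is false for $K\geq10^{11}$.
\end{proof}

\noindent
{\bf Remark.} If one assumes the Riemann Hypothesis, as in \cite{hst}, then Lemma \ref{pnt} (vi) need not be quoted. For $x\leq10^{19}$ it follows from part (v), and for larger $x$ it follows from Schoenfeld's conditional bound $|R(x)|<\frac1{8\pi}\sqrt x\log^2x$, valid for $x\geq599$ \cite{sc}.

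\end{document}
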